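\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\title[Short exponential sums and squarefree numbers]{On short exponential sums and squarefree numbers: an elementary proof of a theorem of Nunes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nunes deduced from a deep bound of Bourgain an estimate for the correlation between the numbers of squarefree integers in the classes $a$ and $ra+s$ modulo a prime. We give a short proof of this estimate which does not use Bourgain's bound and quotes only textbook facts.
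\end{abstract}

\maketitle

\section{Introduction}

Write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$, and let $\bar n$ be the inverse of $n$ modulo $q$. While studying the Pell equation, Bourgain \cite{Bourgain} showed that the sum
\[
\sum_{n\le N,\ (n,q)=1}e_q(a\bar n^2),\qquad (a,q)=1,
\]
is smaller than $N$ by a power of $\log q$ as soon as $N\ge q^{\epsilon}$. His proof rests on a multilinear estimate from sum-product theory. Nunes \cite{Nunes} then applied this bound to squarefree numbers, as follows.

For a prime $q$, put
\[
E(X,q,a)=\sum_{\substack{n\le X\\ n\equiv a\ (\mathrm{mod}\ q)}}\mu^2(n)-c_q\frac Xq,
\qquad c_q=\frac{6}{\pi^2}\Big(1-\frac1{q^2}\Big)^{-1}.
\]
Given an affine map $\gamma_{r,s}(a)=ra+s$, consider the correlation
\[
C[\gamma_{r,s}](X,q)=\sum_{\substack{a\bmod q\\ q\,\nmid\, a(ra+s)}}E(X,q,a)\,E(X,q,ra+s).
\]
In the range $X^{31/41+\epsilon}\le q\le X^{1-\epsilon}$, Nunes \cite{NunesVar} had found that the variance $C[\gamma_{1,0}](X,q)$ has order $X^{1/2}q^{1/2}$, and he had also evaluated $C[\gamma_{r,0}](X,q)$. The main theorem of \cite{Nunes} concerns $q\nmid s$. We prove it here, with an explicit value of $\delta$.

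\begin{thm}\label{main}
Let $\delta=1/2600$. For every $\epsilon>0$ and every integer $r\neq0$, we have
\[
C[\gamma_{r,s}](X,q)\ll_{\epsilon,r}q^{1+\epsilon}+X^{1/2}q^{1/2}(\log q)^{-\delta}+\frac{X^{5/3+\epsilon}}{q}+\Big(\frac Xq\Big)^2,
\]
uniformly for $X\ge2$, integers $s$ and primes $q\le X$ with $q\nmid rs$.
\end{thm}

In particular the correlation is negligible compared with the variance when $X^{7/9+\epsilon}\le q\le X^{1-\epsilon}$.

The opening step (Section \ref{initial}) and the idea of reducing to sums of $e_q(a\bar n^2)$ are taken from \cite{Nunes}. The rest is simplified in two ways.

First, the reduction becomes short. We count pairs of squarefree numbers by the classical truncation (see Carlitz \cite{Carlitz}), leave their density as a double series, and apply Poisson summation once. This replaces the count of solutions of quadratic congruences, the local densities, the Bernoulli polynomials and the convolution argument of \cite{Nunes}. It also treats all $r\ne0$ alike, whereas the arXiv version of \cite{Nunes} gives the details for squarefree $r$.

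Second, the exponential sum estimate (Proposition \ref{short}) is proved in full. We keep Bourgain's plan, which is to extract several prime factors from $n$ and amplify each one by the method of Karatsuba \cite{Karatsuba}. What is then needed is a case of the multilinear estimate of Bourgain, Glibichuk and Konyagin \cite{BGK}. We prove it by making the set of large Fourier coefficients grow, an idea from the same circle (see \cite{Green}). The growth comes directly from a count of lines, with no Balog--Szemer\'edi--Gowers theorem or sumset inequalities; for earlier uses of incidences in multilinear sums see \cite{PS}. The count of lines is a special case of the Szemer\'edi--Trotter theorem over $\F_q$, proved recently by Lewko \cite{Lewko} and by Miao and Xie \cite{MX} (see also \cite{Yu,Two}). The argument we include for it is that of Miao and Xie, which is shorter for a Cartesian product.

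Beyond basic algebra and Fourier analysis, we quote only the divisor bound and the standard sieve estimate \eqref{sieve}.

\section{Notation}

Throughout, $q$ is prime, $L=\log q$, and
\[
\theta=1/1300,\qquad \delta=\theta/2,\qquad \kappa=3^{-32}.
\]
Implied constants may depend on $\epsilon$ and $r$, except in \S\ref{lines} and \S\ref{multi}, where they are absolute. We write $|\cdot|$ for the size of a finite set or the length of an interval. A random variable with values in $\F_q$ is \emph{$K$-spread} if it takes no value with probability greater than $1/K$.

It is convenient to ignore the prime $q$ when sieving out squares, so we set
\[
\lambda(n)=\sum_{d^2\mid n,\ q\nmid d}\mu(d).
\]
Thus $\lambda(n)\in\{0,1\}$, and $\lambda(n)=\mu^2(n)$ if $q\nmid n$. Since $\sum_{q\nmid d}\mu(d)d^{-2}=c_q$, we have
\begin{equation}\label{mean}
\sum_{n\le X}\lambda(n)=\sum_{d\le\sqrt X,\ q\nmid d}\mu(d)\Big\lfloor\frac X{d^2}\Big\rfloor=c_qX+O(X^{1/2}).
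\end{equation}
For real $y$, let $I(y)$ be the interval $\{u\in\R:\ 0<u\le X,\ 0<ru+y\le X\}$. It is empty if $|y|>(|r|+1)X$. Finally, let
\begin{equation}\label{Phi}
\Phi(x)=\frac{(1-e(-x))(1-e(rx))}{4\pi^2r},\qquad\text{so that}\quad \Phi(x)\ll\min(1,|x|),\quad \Phi'(x)\ll1.
\end{equation}

\section{Initial steps}\label{initial}

Let $X,q,r,s$ be as in Theorem \ref{main} and write $\gamma=\gamma_{r,s}$. Define $E^*(a)$ like $E(X,q,a)$, with $\lambda$ in place of $\mu^2$. The two agree when $q\nmid a$, and $E^*(a)\ll X/q$ for all $a$. Hence
\[
C[\gamma](X,q)=\sum_{a\bmod q}E^*(a)E^*(\gamma(a))+O(X^2/q^2).
\]
Multiply out, using \eqref{mean} and the fact that $\gamma$ permutes the classes modulo $q$. This gives
\begin{equation}\label{expand}
C[\gamma](X,q)=S[\gamma](X,q)-c_q^2\frac{X^2}q+O\Big(\frac{X^{3/2}}q+\frac{X^2}{q^2}\Big),
\end{equation}
where
\begin{equation}\label{defS}
S[\gamma](X,q)=\sum_{\ell\equiv s\ (\mathrm{mod}\ q)}\ \sum_{n\in I(\ell)}\lambda(n)\lambda(rn+\ell).
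\end{equation}

\section{Useful lemmata}

The inner sum in \eqref{defS} is easy to evaluate.

\begin{lem}\label{pairs}
Write $g=g(d_1,d_2)$ for the greatest common divisor $(rd_1^2,d_2^2)$. Uniformly for integers $\ell$,
\[
\sum_{n\in I(\ell)}\lambda(n)\lambda(rn+\ell)=|I(\ell)|\sum_{\substack{d_1,d_2\ge1\\ q\nmid d_1d_2,\ g\mid\ell}}\frac{\mu(d_1)\mu(d_2)\,g}{d_1^2d_2^2}+O(X^{2/3+\epsilon}),
\]
and the series converges absolutely.
\end{lem}

\begin{proof}
Let $D=X^{1/3}$, and let $\lambda_D$ be the part of the sum defining $\lambda$ with $d\le D$. The divisor bound gives $\lambda_D(n)\ll X^\epsilon$ for $n\le X$, and
\[
\sum_{n\le X}|\lambda(n)-\lambda_D(n)|\le\sum_{d>D}\frac X{d^2}\ll X^{2/3}.
\]
As $n\mapsto rn+\ell$ is injective, we may replace $\lambda$ by $\lambda_D$ in both factors at a cost of $O(X^{2/3+\epsilon})$.

The conditions $d_1^2\mid n$ and $d_2^2\mid rn+\ell$ are compatible exactly when $g\mid\ell$, and they then define one class modulo $d_1^2d_2^2/g$. This class meets $I(\ell)$ in $|I(\ell)|g/(d_1d_2)^2+O(1)$ integers. We obtain the stated series restricted to $d_1,d_2\le D$, with error $O(D^2)$.

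To complete the series, write $d_i=tm_i$ with $t=(d_1,d_2)$. Then $g\le|r|t^2$, so the omitted terms have absolute values summing to
\[
\ll\sum_{tm_1>D}\ \sum_{m_2\ge1}\frac1{(tm_1m_2)^2}\ll\frac{\log 2D}{D}.
\]
This is acceptable because $|I(\ell)|\le X$.
\end{proof}

The next three subsections establish the exponential sum estimate.

\subsection{Lines in a Cartesian product}\label{lines}

The following lemma and its proof are adapted from Miao and Xie \cite{MX}; see also the account in \cite{Yu}.

\begin{lem}\label{rich}
Let $\Omega\subset\F_q^2$, and let $U,V\subset\F_q$ satisfy $|U|=|V|$. Let $k,\nu$ be positive integers with $4|\Omega|\le k^2\nu$ and $k\nu\le q$. Then at most $3k\nu^2+\nu|U|$ of the lines $y=ux+v$ with $(u,v)\in U\times V$ contain $k$ or more points of $\Omega$.
\end{lem}

\begin{proof}
Say that $f\in\F_q[x,y,z]$ \emph{kills} the line $y=ux+v$ if $f(x,ux+v,u)$ is the zero polynomial in $x$.

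The polynomials $F$ of degree $<k\nu$ in $(x,y)$ and degree $\le\nu$ in $z$ form a space of dimension greater than $k^2\nu^3/2$. For each $(x_0,y_0)\in\Omega$, require that
\[
t^\nu\ \text{ divides }\ F(x_0+t,\,y_0+zt,\,z)\ \text{ in }\F_q[t,z].
\]
The coefficient of $t^i$ has degree at most $\nu+i$ in $z$, so this imposes at most $2\nu^2$ linear conditions per point. Since $2\nu^2|\Omega|\le k^2\nu^3/2$, there is a solution $F\ne0$. If $y=ux+v$ contains $k$ points of $\Omega$, then $F(x,ux+v,u)$ has degree $<k\nu$ and has $k$ zeros of order at least $\nu$. So the line is killed by $F$, and therefore by an irreducible factor of $F$.

Let $f$ be such a factor, of degree $d$ in $(x,y)$ and degree $m$ in $z$. Over all factors, the $d$'s sum to less than $k\nu$ and the $m$'s to at most $\nu$. It therefore suffices to show that $f$ kills at most $3\nu d+m|U|$ of our lines. Put $f'=\partial_xf+z\,\partial_yf$, so that
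\begin{equation}\label{chain}
\partial_x\big(f(x,ux+v,u)\big)=f'(x,ux+v,u).
\end{equation}

Suppose first that $f'\ne0$. Then $f\nmid f'$, because $f'$ has degree $<d$ in $(x,y)$. Let $R(x,y)$ be the resultant of $f$ and $f'$ with respect to $z$, or $R=f$ if $m=0$. It is nonzero and lies in the ideal $(f,f')$. It is a determinant of size at most $2m+1$ with entries of degree at most $d$, so $\deg R\le3\nu d$. By \eqref{chain}, a line killed by $f$ is killed by $f'$, hence by $R$. Thus $y-ux-v$ divides $R$, and there are at most $3\nu d$ such lines.

Suppose now that $f'=0$. As $d<q$ and $q$ is prime, \eqref{chain} shows that $f(x,ux+v,u)$ is a polynomial $G(u,v)$ free of $x$. Then $f(x,y,z)=G(z,y-zx)$. Also $\deg G=m$: if $G_0$ is the top homogeneous part of $G$, the leading coefficient of $f$ in $z$ is $G_0(1,-x)\neq0$. The lines killed by $f$ correspond to zeros of $G$, and by the Schwartz--Zippel lemma at most $m|U|$ of these lie in $U\times V$.
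\end{proof}

\begin{lem}\label{growth}
Let $U\subset\F_q^\times$ and $V\subset\F_q$ be nonempty sets of equal size. Let $u,v,Z$ be independent, with $u$ and $v$ uniform on $U$ and $V$, and with $Z$ being $K$-spread. If $B\subset\F_q$ and $\PP(uZ+v\in B)\ge\eta>0$, then
\[
|B|\gg\eta^3\min\big(q,\,K^{1/2}|U|\big).
\]
\end{lem}

\begin{proof}
Let $A$ be the set of $x\in\F_q$ with $\PP(ux+v\in B)\ge\eta/2$. Then $\PP(Z\in A)\ge\eta/2$, so $|A|\ge\eta K/2$. The random line $y=ux+v$ contains at most $|A|$ points of $\Omega=A\times B$, and on average at least $\eta|A|/2$. Hence at least $\eta|U|^2/4$ of these lines contain at least
\[
k=\lceil\eta|A|/4\rceil\ge\eta^2K/8
\]
points of $\Omega$. They are neither horizontal nor vertical, so $k\le\min(|A|,|B|)$. Consequently
\[
\nu:=\Big\lceil\frac{4|A||B|}{k^2}\Big\rceil\le\frac{5|A||B|}{k^2}\le\frac{20|B|}{\eta k},
\qquad\text{that is,}\qquad |B|\ge\frac{\eta k\nu}{20}.
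\]
If $k\nu>q$ we are done. Otherwise Lemma \ref{rich} gives $\eta|U|^2/4\le3k\nu^2+\nu|U|$. It follows that $k^{1/2}\nu\gg\eta|U|$, and so $|B|\gg\eta^2k^{1/2}|U|\gg\eta^3K^{1/2}|U|$.
\end{proof}

\subsection{Multilinear sums}\label{multi}

In this subsection $q$ exceeds a suitable absolute constant.

\begin{lem}\label{product}
Let $Z_1,\dots,Z_{25}$ be independent and $q^{1/12}$-spread, with $Z_1$ distributed like $-Z_1$. Then for every $a\in\F_q^\times$ the real number $\E\,e_q(aZ_1\cdots Z_{25})$ is less than $q^{-\kappa}$.
\end{lem}

\begin{proof}
For $1\le j\le25$ put
\[
f_j(\xi)=\E\,e_q(\xi Z_1\cdots Z_j)\in[-1,1],\qquad \eta_j=q^{-3^{-j-7}},\qquad U_j=\{\xi\in\F_q^\times:\ f_j(\xi)\ge\eta_j\}.
\]
We must show that $U_{25}$ is empty. Assuming the contrary, we prove by downward induction that
\begin{equation}\label{induct}
|U_j|\ge q^{(25-j)/25}\qquad(1\le j\le25).
\end{equation}

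Let $j\le24$ and suppose that \eqref{induct} holds for $j+1$. Take $u$ uniform on $U_{j+1}$, independently of the $Z_i$. Let $T=uZ_{j+1}$, let $T'=u'Z'$ be an independent copy of $T$, and let $\Pi=Z_1\cdots Z_j$. By the Cauchy--Schwarz inequality,
\[
\E f_j(T-T')=\E_\Pi\big|\E_T\,e_q(T\Pi)\big|^2\ge\big(\E f_{j+1}(u)\big)^2\ge\eta_{j+1}^2 .
\]
Outside $B=U_j\cup\{0\}$ we have $f_j<\eta_j=\eta_{j+1}^3$. Therefore
\[
\PP\big(T-T'\in B,\ Z'\neq0\big)\ge\eta_{j+1}^2-\eta_j-q^{-1/12}\ge\eta_j\ge\eta_1 .
\]
So there is some $z\ne0$ with $\PP(uZ_{j+1}-zu'\in B)\ge\eta_1$. Lemma \ref{growth}, with $U=U_{j+1}$ and $V=-zU_{j+1}$, gives
\[
|U_j|+1\gg\eta_1^3\min\big(q,\,q^{1/24}|U_{j+1}|\big)\ge q^{-1/2187+1/24+(24-j)/25}.
\]
Since $1/24-1/2187>1/25$, this proves \eqref{induct}.

On the other hand, Parseval's identity gives
\[
\eta_1^2|U_1|\le\sum_{\xi\in\F_q}f_1(\xi)^2=q\sum_{z\in\F_q}\PP(Z_1=z)^2\le q^{11/12}.
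\]
This contradicts \eqref{induct} for $j=1$, because $24/25-2/6561>11/12$.
\end{proof}

Karatsuba's amplification lets us apply this to very short ranges of primes.

\begin{lem}\label{primes}
For $1\le j\le25$, let $\cP_j$ be any set of primes in $(P_j,2P_j]$, where $L^{49/50}\le\log P_j\le L^{1-\theta}$. Then for every $a\in\F_q^\times$,
\[
\sum_{p_1\in\cP_1}\cdots\sum_{p_{25}\in\cP_{25}}e_q\big(a\bar p_1^{\,2}\cdots\bar p_{25}^{\,2}\big)\ll P_1\cdots P_{25}\exp(-\kappa L^{1/2}).
\]
\end{lem}

\begin{proof}
We may assume that $|\cP_j|\ge P_j^{1/2}$ for all $j$, since otherwise the trivial bound suffices. Let $W_j=\bar p_j^{\,2}$, with the $p_j$ independent and uniform on $\cP_j$. Put $k_j=\lfloor L/(5\log P_j)\rfloor$, so that
\[
2\le 2k_j\le L^{1/50},\qquad P_j^{k_j}=q^{1/5+o(1)}.
\]
Let $Z_j$ be a sum of $2k_j$ independent copies of $W_j$, half of them taken with a minus sign. All copies used are independent of one another and of the $W_i$.

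We claim that $Z_j$ is $q^{1/12}$-spread. Drop the index $j$, and suppose that primes of $\cP$ satisfy
\[
\bar p_1^{\,2}+\dots+\bar p_k^{\,2}\equiv\bar p_{k+1}^{\,2}+\dots+\bar p_{2k}^{\,2}\pmod q.
\]
After multiplication by $(p_1\cdots p_{2k})^2$, both sides become positive integers of size at most $k(2P)^{4k}<q$, so they are equal. This gives a relation $\sum_p b_p/p^2=0$, where $b_p$ is the difference between the multiplicities of $p$ on the two sides. The relation forces $p^2\mid b_p$, while $|b_p|\le k<p$. So all $b_p$ vanish, and the two sides involve the same primes up to order. A sum of $k$ copies of $W$ therefore takes each value with probability at most
\[
k!\,|\cP|^{-k}\le k^kP^{-k/2}=q^{-1/10+o(1)}.
\]
The claim follows on conditioning on the other $k$ copies.

If $R$ is independent of $W_j$ and $Z_j$, H\"older's inequality gives
\[
\big|\E\,e_q(RW_j)\big|^{2k_j}\le\E_R\big|\E_{W_j}e_q(RW_j)\big|^{2k_j}=\E\,e_q(RZ_j).
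\]
Applying this for $j=1,\dots,25$ in turn, and then Lemma \ref{product}, we obtain
\[
\big|\E\,e_q(aW_1\cdots W_{25})\big|^{(2k_1)\cdots(2k_{25})}\le\E\,e_q(aZ_1\cdots Z_{25})\le q^{-\kappa}.
\]
The exponent on the left is at most $L^{1/2}$, and the lemma follows.
\end{proof}

\subsection{Short sums of inverse squares}

For $2\le y<y'\le N^{1/2}$, the upper bound sieve and Mertens' formula give (see \cite[\S3.2]{MV})
\begin{equation}\label{sieve}
\big|\{n\le N:\ n\text{ has no prime factor in }(y,y']\}\big|\ll N\,\frac{\log y}{\log y'}.
\end{equation}

\begin{prop}\label{short}
Uniformly for $q\nmid a$, positive multiples $M$ of $q$, and $N\ge q^\epsilon$, we have
\[
\sum_{n\le N,\ (n,M)=1}\mu^2(n)\,e_q(a\bar n^2)\ll NL^{-\theta}.
\]
\end{prop}

\begin{proof}
We may assume that $q$ is large in terms of $\epsilon$. Let $y_j=\exp(L^{1-j\theta})$, and for $1\le j\le25$ let $J_j=(y_{j+1},y_j]$. Note that $y_1\le N^{1/2}$ and $\log y_{26}=L^{49/50}$. By \eqref{sieve}, we may discard the $O(NL^{-\theta})$ integers $n$ which have no prime factor in one of the $J_j$.

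Write each remaining $n$ as $mp_1\cdots p_{25}$, where $p_j$ is the least prime factor of $n$ in $J_j$. The squarefree $n$ coprime to $M$ arise exactly once each from the following choices:
\begin{itemize}
\item $m$ is squarefree and coprime to $M$;
\item for each $j$, the prime $p_j\in J_j$ does not divide $M$ and is smaller than every prime factor of $m$ in $J_j$.
\end{itemize}
For fixed $m$, these conditions restrict each $p_j$ separately.

Only the inequality $n\le N$ still links the variables. Cut each $J_j$ into $O(L^2)$ intervals $(P_j,P_j']$ with $P_j'\le(1+1/L)P_j$, and sort the terms by $m$ and by the intervals containing the $p_j$. Terms with $mP_1'\cdots P_{25}'>N$ have $(1+1/L)^{-25}N<n\le N$, so there are $O(N/L)$ of them. If $mP_1'\cdots P_{25}'\le N$, then $n\le N$ holds automatically, and Lemma \ref{primes} applies with $a\bar m^2$ in place of $a$. There are $O(L^{50})$ choices of intervals, and for each of them at most $N/(P_1\cdots P_{25})$ such $m$. These terms therefore contribute $O(NL^{50}\exp(-\kappa L^{1/2}))$.
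\end{proof}

\subsection{A consequence of Proposition \ref{short}}

For real $\tau$, an integer $a$ and a positive multiple $M$ of $q$, let
\[
A(\tau;a,M)=\sum_{t\ge1,\ (t,M)=1}\mu^2(t)\,\Phi(\tau/t^2)\,e_q(a\bar t^{\,2}).
\]
By \eqref{Phi}, we always have
\begin{equation}\label{trivial}
|A(\tau;a,M)|\le\sum_{t\ge1}|\Phi(\tau/t^2)|\ll|\tau|^{1/2}.
\end{equation}

\begin{cor}\label{weighted}
If $q\nmid a$, then $A(\tau;a,M)\ll q^\epsilon+|\tau|^{1/2}L^{-\delta}$.
\end{cor}

\begin{proof}
Let $N=q^\epsilon+|\tau|^{1/2}L^{-\delta}$. The terms $t\le N$ contribute $O(N)$. By partial summation, Proposition \ref{short} and \eqref{Phi}, the others contribute
\[
\ll N+\int_N^\infty xL^{-\theta}\,\frac{|\tau|}{x^3}\,dx=N+\frac{|\tau|L^{-2\delta}}{N}\le2N.\qedhere
\]
\end{proof}

\section{Study of $S[\gamma](X,q)$}

\begin{prop}\label{Sfinal}
Under the hypotheses of Theorem \ref{main},
\[
S[\gamma](X,q)=c_q^2\frac{X^2}q+O\Big(q^{1+\epsilon}+X^{1/2}q^{1/2}L^{-\delta}+\frac{X^{5/3+\epsilon}}q\Big).
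\]
\end{prop}

\begin{proof}
Put $w(y)=|I(y)|$. Only $O(X/q)$ values of $\ell$ contribute to \eqref{defS}, so Lemma \ref{pairs} gives
\begin{equation}\label{Sseries}
S[\gamma](X,q)=\sum_{q\nmid d_1d_2}\frac{\mu(d_1)\mu(d_2)\,g}{d_1^2d_2^2}\sum_{\substack{\ell\equiv s\ (\mathrm{mod}\ q)\\ g\mid\ell}}w(\ell)+O\Big(\frac{X^{5/3+\epsilon}}q\Big).
\end{equation}
The function $w$ is continuous and compactly supported. Its Fourier transform satisfies $\widehat w(0)=X^2$ and
\[
\widehat w(\xi)=\int_0^X\!\!\int_0^Xe\big(-\xi(v-ru)\big)\,du\,dv=\frac{\Phi(X\xi)}{\xi^2}\qquad(\xi\ne0).
\]
Since $g\mid d_2^2$, we have $q\nmid g$, and $\ell$ runs over the class of $sg\bar g$ modulo $gq$. By Poisson summation, the inner sum in \eqref{Sseries} equals
\[
\frac{X^2}{gq}+gq\sum_{h\ne0}\frac1{h^2}\,\Phi\Big(\frac{hX}{gq}\Big)e_q(hs\bar g).
\]
The first term contributes exactly $c_q^2X^2/q$ to \eqref{Sseries}.

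For the second, write $d_i=tm_i$ with $(m_1,m_2)=1$. Then $g=\rho t^2$, where $\rho=(r,m_2^2)\le|r|$ does not depend on $t$. Moreover $\mu(d_1)\mu(d_2)$ equals $\mu(m_1)\mu(m_2)\mu^2(t)$ if $(t,m_1m_2)=1$, and vanishes otherwise. So the second term contributes
\[
q\sum_{h\ne0}\ \sum_{\substack{(m_1,m_2)=1\\ q\nmid m_1m_2}}\frac{\mu(m_1)\mu(m_2)\rho^2}{(hm_1m_2)^2}\,A\Big(\frac{hX}{\rho q};\,hs\bar\rho,\,qm_1m_2\Big),
\]
the rearrangement being justified by \eqref{trivial}. Recall that $q\nmid s$. We use Corollary \ref{weighted} when $q\nmid h$ and \eqref{trivial} when $q\mid h$. The last expression is then
\[
\ll q\sum_{h\ge1}\frac{q^\epsilon+(hX/q)^{1/2}L^{-\delta}}{h^2}+q\sum_{h\ge1,\ q\mid h}\frac{(hX/q)^{1/2}}{h^2}\ll q^{1+\epsilon}+X^{1/2}q^{1/2}L^{-\delta}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

Insert Proposition \ref{Sfinal} into \eqref{expand}. The terms $c_q^2X^2/q$ cancel, and $X^{3/2}/q$ is absorbed by $X^{5/3+\epsilon}/q$. What remains is
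\[
C[\gamma](X,q)\ll q^{1+\epsilon}+X^{1/2}q^{1/2}(\log q)^{-\delta}+\frac{X^{5/3+\epsilon}}q+\frac{X^2}{q^2},
\]
which is Theorem \ref{main}.\qed

\end{document}
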